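# A short proof of the de Rham decomposition theorem for metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foertsch and Lytchak proved that a geodesic metric space of finite affine rank is uniquely a product of a Euclidean space and irreducible non-Euclidean factors. We give a short proof that uses only linear algebra and the triangle inequality. The main observation is that if two factor projections do not commute, then three exchanges of coordinates produce a translation of the space. The uniqueness proof applies to every geodesic space, with no assumption of completeness or finite rank.

## 1. Introduction

Metric spaces are nonempty, and products carry the metric $d^2=\sum_i d_i^2$. A *decomposition* $X=Y_0\times\dots\times Y_n$ is a fixed isometry onto such a product. The *$Y_i$-fiber* through $x$ consists of the points that agree with $x$ in all coordinates except possibly the $i$-th.

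A space is *nontrivial* if it has more than one point. It is *irreducible* if it is nontrivial and is not a product of two nontrivial spaces. The *affine rank* of $X$ is the supremum of the dimensions of the linearly convex subsets of normed spaces that embed isometrically in $X$.

**Theorem 1.** *Let $X$ be a geodesic metric space.*

*(a) If $X$ has finite affine rank, then it has a decomposition*
$$X=Y_0\times Y_1\times\dots\times Y_n,$$
*where $Y_0$ is a Euclidean space (possibly a point) and $Y_1,\dots,Y_n$ are irreducible and not isometric to $\mathbb R$.*

*(b) Let $X=Y_0\times\dots\times Y_n=Z_0\times\dots\times Z_m$ be two decompositions of this kind, where $X$ may have any affine rank. Then $m=n$ and, after renumbering $Z_1,\dots,Z_n$, the $Y_i$-fiber and the $Z_i$-fiber through $x$ coincide for all $x\in X$ and all $0\le i\le n$.*

### Previous results

For complete Riemannian manifolds, the theorem is due to de Rham [dR] in the simply connected case and to Eschenburg and Heintze [EH] in general.

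For finite affine rank, Theorem 1 is the main theorem of Foertsch and Lytchak [FL]. Their proof studies maximal affine subsets and proceeds by induction on the rank. It uses the characterization of affine spaces in [HL], Gruber's decomposition theorem for convex sets, ellipsoids of maximal volume, and Carlsson's characterization of inner product spaces.

Foertsch, Lytchak and Soultanis [FLS] showed that every complete metric space has a canonical Hilbert factor. Recently Lytchak [L, Theorems D and E] proved unique decomposition for all proper spaces. He also proved that two decompositions have a common refinement if the space is bounded, or complete with no factor $\mathbb R$.

Lytchak's method is the simplest previous one that I know. He embeds $X$ in a vector space $V$ on which factor projections $P,Q$ become linear. In the unbounded case he then:

1. introduces a convex functional on $V$ and proves its directional differentiability at points of $X$;
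2. uses this functional and completeness to characterize $X$ inside $V$;
3. solves a functional equation to show that, if $PQ\ne QP$, the functional is quadratic in a direction of the form $(I-P)QPv$;
4. shows that such a direction gives a line factor.

These theorems do not contain the theorem of [FL], which allows spaces that are neither complete nor bounded. Completion can create line factors, as it does for an open half-plane with one boundary point added.

### What is new

We keep the linearization of [L, §3], whose kernel goes back to Schoenberg [S]. We also keep the passage from commuting projections to uniqueness in [L, §2]. Both are short and are reproved here.

The new part is Section 3, which replaces the four analytic steps above by two short computations:

* In **every** metric space, $X$ is invariant under translation by $PQ(I-P)y$ for each $y\in X$ (Lemma 3).
* In a geodesic space, every real multiple of a translation is a translation (Lemma 4).

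The resulting proof, in Sections 2–4, uses no external theorem. It also removes the rank hypothesis from the uniqueness statement of [FL].

Section 5 is not needed for Theorem 1. It shows that Lemma 3 also gives a short proof of Lytchak's refinement theorem, so the simplification does not depend on having geodesics.

## 2. Linearization

Let $X$ be any metric space and fix $o\in X$. Put
$$k_x(y)=\tfrac12\big(d(o,x)^2+d(o,y)^2-d(x,y)^2\big)=k_y(x),$$
and let $V$ be the real span of the functions $k_x\colon X\to\mathbb R$. For $u=\sum_i a_ik_{x_i}$ and $v=\sum_j b_jk_{y_j}$, set
$$\langle u,v\rangle=\sum_j b_j\,u(y_j)=\sum_i a_i\,v(x_i),\qquad q(v)=\langle v,v\rangle .$$
The two sums are equal, so this is a well-defined symmetric bilinear form. It may be indefinite.

We have $\langle v,k_x\rangle=v(x)$ and $q(k_x-k_y)=d(x,y)^2$. In particular $x\mapsto k_x$ is injective, and **we identify $x$ with $k_x$**. Then $X$ is a spanning subset of $V$, the base point $o$ is $0$, and for $x,y,z\in X$ and $v\in V$:

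$$q(x-y)=d(x,y)^2; \tag{1}$$

$$\langle v,x\rangle=0\ \text{ for all }x\in X\quad\Longrightarrow\quad v=0; \tag{2}$$

$$\langle y-x,z-x\rangle^2\le q(y-x)\,q(z-x). \tag{3}$$

Inequality (3) restates the triangle inequalities for $x,y,z$, since by (1)
$$2\langle y-x,z-x\rangle=d(x,y)^2+d(x,z)^2-d(y,z)^2.$$

Consider a decomposition $X=Y_0\times\dots\times Y_n$. Let $p_i\colon X\to X$ keep the $i$-th coordinate and replace the others by those of $o$. Squared distances add, so $k_x(y)$ is the sum of the analogous expressions for the factors. The $i$-th summand vanishes when $x_i=o_i$ or $y_i=o_i$. Hence
$$k_x\circ p_i=k_{p_i(x)},\qquad k_x=\sum_i k_{p_i(x)}.$$
Thus $P_iv=v\circ p_i$ defines a linear map $P_i\colon V\to V$ that extends $p_i$. Checking on the spanning set $X$ gives
$$P_i^2=P_i,\qquad P_iP_j=0\ \ (i\ne j),\qquad \sum_iP_i=I,\qquad \langle P_iu,v\rangle=\langle u,P_iv\rangle .$$

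We call any map $P=P_i$ arising in this way a *factor projection*. For any idempotent $R$ we write $\bar R=I-R$.

The $Y_i$-fiber through $x$ is $\{y\in X:\bar Py=\bar Px\}$, so $P$ determines all these fibers. The fiber through $o$ is $PX=\{x\in X:Px=x\}$, and it is isometric to $Y_i$. The point with the $i$-th coordinate of $x$ and the other coordinates of $y$ is $Px+\bar Py$. This gives the *exchange rule*:
$$Px+\bar Py=y+P(x-y)\in X\qquad\text{for all }x,y\in X. \tag{4}$$

Conversely, an exchange rule gives a splitting.

**Lemma 2.** *Let $0\in Y\subset X$.*

*(a) Let $R$ be a self-adjoint linear idempotent on $V$ such that $Rx+\bar Ry\in Y$ for all $x,y\in Y$. Then $RY$ and $\bar RY$ are subsets of $Y$, and $Y$ is isometric to $RY\times\bar RY$.*

*(b) If $Y+\mathbb Rw\subset Y$ for some nonzero $w\in V$, then $Y$ has a factor isometric to $\mathbb R$.*

*Proof.* (a) Taking $y=0$ or $x=0$ gives the inclusions. The map $y\mapsto(Ry,\bar Ry)$ preserves distances by (1), because $q(v)=q(Rv)+q(\bar Rv)$. It is onto because it sends $Rx+\bar Ry$ to $(Rx,\bar Ry)$.

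(b) We have $w\in Y$, so $q(w)=d(o,w)^2>0$. Put $Rv=\langle v,w\rangle\,w/q(w)$. Then $Rx+\bar Ry\in y+\mathbb Rw\subset Y$ for $x,y\in Y$, so (a) applies. The factor $RY=\mathbb Rw$ is isometric to $\mathbb R$ by (1). ∎

## 3. Translations

Call $w\in V$ a *translation* if $X+w=X$, or equivalently if $x\pm w\in X$ for all $x\in X$. The translations form an additive group. This group is contained in $X$, since $0\in X$.

**Lemma 3.** *Let $P,Q$ be factor projections of a metric space $X$, and let $y\in X$. Then $w=PQ\bar Py$ is a translation.*

*Proof.* Let $x\in X$. By the exchange rule for $P$, the points $a=Px$ and $b=Px+\bar Py$ lie in $X$. By the exchange rule for $Q$, so do
$$c_+=a+Q(b-a)=a+Q\bar Py,\qquad c_-=b+Q(a-b)=b-Q\bar Py .$$
Since $Pa=Pb=Px$, we have $Pc_\pm=Px\pm w$. By the exchange rule for $P$ again,
$$x\pm w=Pc_\pm+\bar Px\in X.\qquad ∎$$

**Lemma 4.** *If $X$ is geodesic and $w$ is a translation, then $tw$ is a translation for every $t\in\mathbb R$.*

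*Proof.* We may assume $w\neq0$, so that $\ell=d(o,w)>0$. Integer multiples of $w$ are translations, so it suffices to show that $x+tw\in X$ for $x\in X$ and $0<t<1$.

On a geodesic from $x$ to $x+w$, take the point at distance $t\ell$ from $x$, and write it as $x+v$. We show that $v=tw$. By (1),
$$q(w)=\ell^2,\qquad q(v)=t^2\ell^2,\qquad q(w-v)=(1-t)^2\ell^2,$$
and hence $\langle v,w\rangle=t\ell^2$.

Let $y\in X$ and put $u=y-x$. For $N\in\mathbb Z$, apply (3) to the points $x$, $y+Nw$ and $x+v$ of $X$:
$$\big(\langle u,v\rangle+Nt\ell^2\big)^2\le t^2\ell^2\big(q(u)+2N\langle u,w\rangle+N^2\ell^2\big).$$
The terms in $N^2$ cancel, leaving
$$2Nt\ell^2\,\langle u,v-tw\rangle\le t^2\ell^2q(u)-\langle u,v\rangle^2 .$$
This holds for all $N\in\mathbb Z$, so $\langle y-x,v-tw\rangle=0$. Subtracting the case $y=0$ gives $\langle y,v-tw\rangle=0$ for all $y\in X$. By (2), $v=tw$. ∎

## 4. Proof of Theorem 1

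**Proposition 5.** *Let $P,Q$ be factor projections of a geodesic space $X$. Suppose that $PX$ and $QX$ are irreducible and that $PX$ is not isometric to $\mathbb R$. Then $PQ=0$ or $P=Q$.*

*Proof.* Put $Y=PX=\{x\in X:Px=x\}$. Let $y\in X$ and $w=PQ\bar Py$. Lemmas 3 and 4 give $X+\mathbb Rw\subset X$. Since $Pw=w$, it follows that $Y+\mathbb Rw\subset Y$. By assumption $Y$ has no factor $\mathbb R$, so $w=0$ by Lemma 2(b).

As $X$ spans $V$, this proves $PQ=PQP$. The form is nondegenerate by (2), so taking adjoints gives $QP=PQP$. Hence $PQ=QP$.

For $x,y\in Y$, the point $Qx+\bar Qy$ of $X$ is therefore fixed by $P$, so it lies in $Y$. By Lemma 2(a), $Y$ is isometric to $QY\times\bar QY$. Irreducibility gives $QY=\{0\}$ or $\bar QY=\{0\}$, that is, $QP\in\{0,P\}$.

The last paragraph used only commutation and irreducibility. Applied to $QX$, it gives $PQ\in\{0,Q\}$. Thus either $PQ=0$ or $P=QP=PQ=Q$. ∎

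**Proof of Theorem 1(b).** Let $P_0,\dots,P_n$ and $Q_0,\dots,Q_m$ be the factor projections of the two decompositions. Refine the second decomposition by writing $Z_0$ as a product of lines, omitting it if it is a point. All its factors are now irreducible. (The line is irreducible because a product of two nontrivial spaces contains a nondegenerate right triangle.)

Fix $i\ge1$. The projections of the refined decomposition sum to $I$, and $P_i\neq0$. So one of them, say $Q$, satisfies $P_iQ\ne0$. By Proposition 5, $P_i=Q$. Since $Y_i$ is not a line, $Q$ is one of $Q_1,\dots,Q_m$.

By symmetry, $\{P_1,\dots,P_n\}=\{Q_1,\dots,Q_m\}$. Neither list has repetitions, since its members are nonzero idempotents with pairwise products zero. Hence $m=n$ and, after renumbering, $P_i=Q_i$ for $i\ge1$. Then also
$$P_0=I-\sum_{i\ge1}P_i=I-\sum_{i\ge1}Q_i=Q_0 .$$
A factor projection determines the fibers through every point, so (b) follows. ∎

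**Proof of Theorem 1(a).** We may assume that $X$ is nontrivial. Every factor $Y$ of $X$ is geodesic. Indeed, join two points of a $Y$-fiber by a geodesic $[0,\ell]\to X$. Its $Y$-coordinate is a 1-Lipschitz curve whose endpoints are at distance $\ell$, so it is a geodesic.

If $X$ is a product of $r$ nontrivial factors, it therefore contains a product of $r$ nondegenerate segments. This is an $r$-dimensional Euclidean box, so $r$ is at most the affine rank.

Choose such a decomposition with $r$ maximal. All its factors are irreducible. Collect those isometric to $\mathbb R$ into $Y_0$. ∎

## 5. Supplement: common refinements

The bounded and complete cases of the next theorem are due to Lytchak [L, Theorem E]. We give a shorter proof of them and add the geodesic case.

**Theorem 6.** *Let $X$ be a metric space with no factor isometric to $\mathbb R$. Suppose that $X$ is bounded, or geodesic, or complete. Let $X=A\times B=C\times D$, with the factors identified with their fibers through $o$. Then*
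$$X=(A\cap C)\times(A\cap D)\times(B\cap C)\times(B\cap D).$$

*Proof.* Let $P,Q$ be the factor projections onto $A,C$, and put $T=PQ\bar P$. It suffices to show that $T=0$. Indeed, $P$ and $Q$ then commute, as in Proposition 5. Lemma 2(a) then splits $A$ as $QA\times\bar QA=(A\cap C)\times(A\cap D)$, and similarly splits $B$.

Suppose that $w=Ty\neq0$ for some $y\in X$. By Lemma 3, $w$ belongs to the group $\Lambda$ of translations. Then $\mathbb Zw\subset X$, so $X$ is unbounded. If $X$ is geodesic, Lemmas 4 and 2(b) give a factor $\mathbb R$, a contradiction. So assume that $X$ is complete.

The group $\Lambda$ is invariant under $P$ and $Q$, as one sees by applying (4) to the points $x\pm\lambda$ and $x$, for $\lambda\in\Lambda$. Let $W$ be the real span of $\Lambda$. By (1) and (3), every $u\in\Lambda$ satisfies
$$q(u)\ge0,\qquad \langle u,z\rangle^2\le q(u)\,q(z)\quad\text{for all }z\in X. \tag{5}$$
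By homogeneity, (5) holds for rational linear combinations of translations. By continuity in the coefficients, it holds for all $u\in W$.

By (2) and (5), $W$ is an inner product space. The maps $P,Q$ act on it as orthogonal projections. So $S=PQP$ extends to a self-adjoint operator on the completion of $W$, with $0\le S\le I$.

Put $T^*=\bar PQP$ and
$$h=TT^*w=S(I-S)w.$$
Since $\langle T^*w,y\rangle=q(w)>0$, the vector $T^*w\in W$ is nonzero. Hence $\langle h,w\rangle=q(T^*w)>0$, and $h\ne0$.

Fix $t\in\mathbb R$. Following Kantorovich's classical device of rounding the coefficients of Bernstein polynomials, define the integer polynomials
$$f_N(s)=\sum_{j=0}^N\Big\lfloor t\tbinom Nj\Big\rfloor\, s^{j+1}(1-s)^{N+1-j}.$$
Since $\binom{N+2}{j+1}\ge N+2$ for $0\le j\le N$, the binomial theorem gives, for $s\in[0,1]$,
$$|ts(1-s)-f_N(s)|\le\sum_{j=0}^N s^{j+1}(1-s)^{N+1-j}\le\frac1{N+2}.$$
The vectors $w_N=f_N(S)w$ lie in $\Lambda$. By the spectral theorem, they converge to $th$ in $W$.

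For $x\in X$, the sequence $x+w_N$ is thus Cauchy in $X$. Let $x'$ be its limit. For each $z\in X$, continuity of $k_z$ and (5) give
$$\langle x',z\rangle=\lim_{N\to\infty}\langle x+w_N,z\rangle=\langle x+th,z\rangle .$$
By (2), $x+th=x'\in X$. Hence $X+\mathbb Rh\subset X$, and Lemma 2(b) gives a factor $\mathbb R$, a contradiction. ∎
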